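# On the Ratio of the Congruence Number to the Modular Degree at Odd Primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an optimal elliptic curve over $\mathbb Q$ of conductor $N$, with congruence number $r_E$ and modular degree $m_E$. Agashe, Ribet, and Stein conjectured that $\operatorname{ord}_p(r_E/m_E)\le\frac12\operatorname{ord}_p(N)$. We prove this for $p=3$, including all wildly ramified cases and with no hypothesis on $E[3]$, and obtain the conjecture at every odd prime. We also determine $\operatorname{ord}_3(r_E/m_E)$ exactly when $27\,\|\,N$ and $E[3]$ is irreducible.

## 1. Introduction

In [1], Agashe, Ribet, and Stein compared two integers attached to an optimal elliptic curve $E/\mathbb Q$ of conductor $N$ with newform $f=\sum a_mq^m$. The modular degree $m_E$ is the degree of the optimal map $X_0(N)\to E$. The congruence number $r_E$ is the largest modulus of a congruence between $f$ and an integral cusp form of level $N$ orthogonal to $f$. They showed that $m_E\mid r_E$ and, using multiplicity one for differentials, that $p\nmid r_E/m_E$ when $p^2\nmid N$. For the remaining primes they conjectured ([1], Conjecture 2.2) that
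$$\operatorname{ord}_p(r_E/m_E)\le\tfrac12\operatorname{ord}_p(N).$$
They checked this numerically in a range containing all $N\le500$.

Multiplicity one can fail when $p^2\mid N$. Hamidi [7] bounded the ratio by a defect measuring this failure, but that bound is not in terms of $N$. Among odd primes the difficult one is $3$: the conductor exponent can be as large as $5$, and the integral model of $X_0(N)$ can have wild quotient singularities. Our main result settles this prime.

**Theorem A.** *For every optimal elliptic curve $E/\mathbb Q$,*
$$\operatorname{ord}_3(r_E/m_E)\le\tfrac12\operatorname{ord}_3(N).$$

The first step of the proof treats conductor exponent $2$ at any odd prime. This gives the following.

**Theorem B.** *The conjecture of Agashe, Ribet, and Stein holds at every odd prime.*

We make no claim at $p=2$. Together with the recent proof of Manin's conjecture [4], Theorem A also gives an exact formula.

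**Theorem C.** *Suppose that $27\,\|\,N$ and that $E[3]$ is irreducible. Then $\operatorname{ord}_3(r_E/m_E)$ is $1$ if $E$ has Kodaira type $\mathrm{II}$ or $\mathrm{IV}$ at $3$, and is $0$ if it has type $\mathrm{IV}^*$ or $\mathrm{II}^*$.*

In Section 3 we express $r_E/m_E$ through the denominators of traces of integral cusp forms to $E$. Section 4 bounds the poles of these forms along the special fiber. The use of intersection theory for this purpose goes back to Deligne–Rapoport, Edixhoven, and Conrad (see the introduction of [3]); we sharpen it using twists modulo $9$.

Section 5 reduces Theorem A to three cases, according to the behavior of an automorphism $\tau$ of order $3$. Section 6 treats the exponents $4$ and $5$, mainly by estimates on $X_0(N)/\tau$. For the exponent $3$ the estimates are borderline, and Section 7 shows that the leading term vanishes. As in [1], multiplicity one for differentials is an essential input there. The theorems are deduced in Section 8. The computations of [1] are used only for $N=27$ and $N=243$.

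## 2. Notation and Background

### 2.1. Integral models

Let $p$ be odd and write $N=p^nM$ with $p\nmid M$. We work over $W=W(\overline{\mathbb F}_p)$, normalize valuations by $v(p)=1$, and write $\sim$ for equality up to a unit.

Let $\Gamma$ be $\Gamma_0(M)$ or, in Section 5, a subgroup $\Gamma_0(M')$ or $\Gamma_0(M)\cap\Gamma_1(l)$ of level prime to $p$. Let $X_n$ be the curve of level $\Gamma\cap\Gamma_0(p^n)$, in the model where $\infty$ is rational. It parametrizes chains of $p$-isogenies $E_0\to\dots\to E_n$, with $E_r=\mathrm{Tate}(q^{p^r})$ at $\infty$.

Local computations take place on the *rigid cover*, obtained by adding full level structure at a large auxiliary prime. Its Katz–Mazur model is regular. By [9, Chapter 13], the special fiber has smooth components $C_0\ni\infty,\ C_1,\dots,C_n$ with the following properties. Put $\varepsilon_j=n-2j$.

- The multiplicity of $C_j$ is $\phi(p^{\min(j,n-j)})$.
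- The components meet only at supersingular points. At each of these, $C_i\cdot C_j$ is $p^{\min(|\varepsilon_i|,|\varepsilon_j|)}$ if $\varepsilon_i\varepsilon_j>0$, and is $1$ otherwise. We count all intersection numbers per supersingular point.
- Let $t_r$ be a deformation parameter of $E_r$ lifting the Hasse invariant. Then $t_0,t_n$ are regular parameters at a supersingular point, and $t_n$ has order $p^{\max(\varepsilon_j,0)}$ on $C_j$.

We write $e_j$ for a local equation of $C_j$ and $\varrho$ for a local generator of the dualizing sheaf. Along $C_0$, along $C_j$ with $0<j<n$, and along $C_n$, respectively,
$$v(dt_n/\varrho)=n,\qquad n-j-\tfrac1{p-1},\qquad 0.\tag{1}$$
These differents are computed in [3, §5]. They can also be read off at the cusps.

By Kodaira–Spencer, $dt_n$ generates $\omega_n^2$, where $\omega_r$ is the Hodge bundle of $E_r$. A cusp form of weight $2r$ is locally $F\cdot(p^{-n}dt_n)^r$, and $F$ is integral along $C_0$ if the $q$-expansion is integral. Let $rD$ be the vertical part of the divisor of $F$. Every component meets a cusp, so for a nonzero form
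$$D\cdot C_j<\tfrac2{p-1}\,p^{\max(\varepsilon_j,0)}.\tag{2}$$

**Lemma 2.1.** *On $X_2$, if $D=\sum v_jC_j$ has integer coefficients, satisfies (2), and has $v_0\ge0$, then $D\ge0$.*

*Proof.* Inequality (2) for $j=1,2$ gives $pv_2\ge v_1\ge\frac{p-1}2v_2$. ∎

Stabilizers of closed points in the group of the rigid cover have order prime to $p$, with one exception. For $p=3$, a supersingular curve with $\Gamma$-structure may have an automorphism $s$ of order $3$. We call such a point *special*. There
$$st_r\equiv t_r+c_rt_r^2\pmod{3,\,t_r^3},\qquad c_r\ne0,\tag{3}$$
as one sees on the Legendre line. There are no special points if $\Gamma\subset\Gamma_0(l)$ with $l\equiv2\pmod 3$, or if $\Gamma\subset\Gamma_1(l)$ with $l\ge5$.

### 2.2. Weights

Let $v$ be the valuation attached to a component of multiplicity $m$ in a regular model of a curve. The weight of a differential $\gamma$, in the sense of Mustață–Nicaise [10], is
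$$\operatorname{wt}_v(\gamma)=(\operatorname{ord}(\gamma)+1)/m,$$
where the order is taken in the dualizing sheaf. We use the following standard properties (see also [12]).

**(W1)** If $v$ is centered at a regular point with parameters $a,b$, then $\operatorname{wt}_v(\varrho)\ge v(a)+v(b)$. Equality holds only when $v$ is monomial in $a,b$.

**(W2)** Pullback along a finite map increases the weight by the logarithmic different $\delta\ge0$, which is zero for tame maps. For a cyclic cubic extension whose generator $s$ fixes $v$, we have $\delta\le2v(sh/h-1)$ for every nonzero function $h$. Tame base change preserves weights.

**(W3)** For a finite map $\pi$, we have $\operatorname{wt}_v(\pi_*\gamma)\ge\min_{v'\mid v}\operatorname{wt}_{v'}(\gamma)$.

By (W2), a weight on a coarse curve equals the weight on its rigid cover, unless $v$ is centered at a special point. There we must subtract $\delta$. Let $\mathfrak m$ be the maximal ideal at that point of $X_n$, where $n\ge2$, and put $\mu=v(\mathfrak m)$. Applying (3) to $h=e_0$ or $h=e_n$ gives
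$$\delta\le2\mu.\tag{4}$$
The same bound holds for covers of $X_n$ of $3$-power level.

### 2.3. Modular forms modulo 3

Let $A$ be the Hasse invariant, $\theta=q\,d/dq$, and $U,V$ the usual operators. Let $K$ be the space of Katz cusp forms of weight $2$ and level $\Gamma$ over $\overline{\mathbb F}_3$. If a form has filtration $w$ prime to $3$, then its image under $\theta$ has filtration $w+4$ [8]. In particular, $\theta$ is injective on $K$.

Write $G_2=-\frac1{24}+\sum\sigma_1(m)q^m$. Then $\Delta\equiv\theta G_2\pmod3$, and this series is supported on exponents $\equiv1\pmod 3$. For $3\nmid d$, the forms $\Delta(dz)$ and $d\,\Delta(z)$ agree at supersingular points [11]. For square-free $M$ it follows that
$$\Delta_M:=\sum_{d\mid M}\mu(d)\Delta(dz)\quad\text{agrees with}\quad\prod_{l\mid M}(1-l)\cdot\Delta\quad\text{at supersingular points.}\tag{5}$$
In sums over divisors, $\mu(d)$ denotes the Möbius function.

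## 3. Congruence Numbers and Traces

Let $\varphi:X_0(N)\to E$ be a parametrization and $\omega$ a Néron differential. Then $\varphi^*\omega=cf$ with $c\in\mathbb Z$ (see [3]). Define $\lambda$ by
$$\varphi_*g=\lambda(g)\,\omega.$$
The functional $\lambda$ vanishes on $f^\perp$, and $\lambda(f)=\deg\varphi/c$. For optimal $\varphi$ we therefore have
$$\lambda\bigl(S_2(\Gamma_0(N),\mathbb Z)\bigr)=\frac{m_E}{c\,r_E}\,\mathbb Z.$$
The conjecture at $p$ thus follows from
$$p^{\lfloor n/2\rfloor}\lambda(g)\in\mathbb Z_p\quad\text{for every }g\text{ with integral }q\text{-expansion}.\tag{$*$}$$

Suppose that $E$ has additive reduction. There is a valuation $\xi$ on $E$ with $\operatorname{wt}_\xi(\omega)=\frac56,\frac34,\frac23$ for the types $\mathrm{II},\mathrm{III},\mathrm{IV}$, and with $\operatorname{wt}_\xi(\omega)\le\frac12$ for the other types. For type II, $\xi$ is the component of multiplicity $6$ in the resolution of the cusp, and $\frac56$ is the minimum weight of $\omega$. Property (W3) now gives our basic criterion.

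**Lemma 3.1.** *Let $\varphi$ be a finite map from a curve to $E$, and let $\gamma$ be a holomorphic differential. If $\operatorname{wt}_v(\gamma)>-\frac16$ for all $v$ above $\xi$, then $\varphi_*\gamma\in W\omega$. If $E$ is not of type II, the weak inequality suffices.*

**Proposition 3.2.** *Statement $(*)$ holds when $n=2$.*

*Proof.* By Lemma 2.1 and (1), $pg\sim Fe_0\varrho/(e_1e_2)$ with $F$ regular. Since $C_1$ and $C_2$ are transversal, (W1) shows that all weights on the rigid cover are at least $v(Fe_0)\ge0$.

At a special point, (3) and the invariance of $F\,dt_2$ force $F\in\mathfrak m$. So $v(Fe_0)\ge2\mu\ge\delta$ by (4). Lemma 3.1 applies. ∎

## 4. Denominators of Integral Cusp Forms

From now on $p=3$ and $n\in\{3,4,5\}$, so $E$ has potentially good reduction. Let $\zeta=e^{2\pi i/3}$, and let $\chi$ be the quadratic character of conductor $3$.

Put $X=X_n$. Let $Y\cong X_{n-1}$ be obtained by forgetting $E_0$, and $X'\cong X_{n-2}$ by forgetting both $E_0$ and $E_n$. The cover $X\to X'$ is geometrically Galois with group $\langle\sigma,\sigma'\rangle\cong(\mathbb Z/3)^2$. Here $\sigma(z)=z+\frac13$, and $\sigma'$ is its Atkin–Lehner conjugate.

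The twist $f^\chi$ is again a newform of level $N$. Since $f$ and $f^\chi$ are Atkin–Lehner eigenforms, the involution either preserves or exchanges the $\sigma$-eigenspaces in their span. Hence some $\tau\in\{\sigma\sigma',\sigma\sigma'^{-1}\}$ fixes both forms. Put $Z=X/\langle\tau\rangle$.

The form $(U_3g)(3z)$ is old, so in $(*)$ we may assume that $g$ is *depleted*, meaning $U_3g=0$. Then $g=g_1+g_2$, with $g_i$ supported on exponents $\equiv i\pmod 3$. Let $g_+,g_-$ be the $\tau$-invariant parts of $g_1,g_2$, and put
$$\gamma_\pm=27g_\pm,\qquad\gamma=\gamma_++\gamma_-=\operatorname{Tr}_{X/Z}(9g).$$

For $r=1$ and $r=n-1$, let $u_r$ be $\eta(3^rz)^8$ divided by a local generator of $\omega_r^4$. These are units away from the cusps. The function $u_1$ generates $X$ over $Y$, the function $u_{n-1}$ generates $Y$ over $X'$, and $u=u_1u_{n-1}^{\pm1}$ generates $Z$ over $X'$.

At a supersingular point of $X'$, with local ring $(R,\mathfrak m)$, write $y=e_0$ and $x=e_{n-2}$. For $n=5$ write also $y_1=e_1$ and $x_1=e_2$, so that $3\sim xx_1^2y_1^2y$. Unadorned, $\varrho$ now refers to $X'$. Since $d\log\Delta\equiv A\pmod 3$, we may normalize so that $u_r^3\in1+\mathfrak m^2$ and
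$$u^3\equiv1+\alpha x^2+\beta y^2\pmod{3,\ \mathfrak m^3},\qquad\alpha\beta\neq0.\tag{6}$$
Comparing (1) on the three curves gives, on $X$,
$$\varrho_Y\sim\frac{3\varrho_X}{e_{n-1}e_n},\qquad\varrho\sim\frac{9\varrho_X}{e_0e_1e_{n-1}e_n}.\tag{7}$$

**Proposition 4.1.** *On $Y$, the differential $27g_i/u_1^i$ is a regular multiple of $e_0^2e_1\varrho_Y$ if $n=3,4$, and of $e_0^2e_1\varrho_Y/(e_3e_4)$ if $n=5$.*

*Proof.* Write $g_i=3^{-n}u_1^iF\,dt_n$, and let $D=\sum v_jC_j$ be the vertical divisor of $F$ on $Y$. The $v_j$ are integers and $v_0\ge0$. Since $g_i^3$ descends to $Y$, the divisor $D$ satisfies (2). For $n=3$, Lemma 2.1 and (1) give the result.

Let $n\ge4$. We first show that $v_{n-1}\ge1$. Let $g'$ be the part of $g_i$ with exponents $\equiv i\pmod9$. It is modular on the cubic cover of $X$ defined by $d\equiv\pm1\pmod9$. The diamond operators permute the classes $i,4i,7i$, so $g_i$ is the trace of $g'$. The $r$-th elementary symmetric function of the conjugates of $g'$ is an integral cusp form of weight $2r$ on $X$. When it is nonzero, let $rD_r$ be its vertical divisor.

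On $X$, let $B_1$ be the whole fiber minus $C_0$, and let $B_2=(2B_1-C_1)/3$. Then $B_a\cdot C_j=-3^{\max(\varepsilon_j,0)}$ for $j\ge a$. By (2),
$$(D_r+B_a)\cdot C_j<0\qquad(j\ge a).$$
If a vertical divisor meets $C_j$ negatively, its ratio of coefficient to multiplicity is not minimal at $C_j$.

Taking $a=1$ and using the Newton polygon, we find that $3^ng'/dt_n$ has valuation $>-1$ above $C_1$. Its expansions at the cusps above $\sigma'\infty\in C_1$ have coefficients in $\mathbb Q(\zeta)$, so this valuation is at least $-\frac12$. Thus $D_r+B_2$ has nonnegative coefficients along $C_0$ and $C_1$.

Taking $a=2$, we find that $3^ng'/dt_n$ has valuation $>-\frac23$ above $C_n$. There its expansions have coefficients in $\mathbb Q(\zeta_9)^+$, and the Galois group acts through the diamond operators. The valuation is therefore at least $-\frac13$. The different of this field has valuation $\frac43$, so the trace is divisible by $3$. This proves $v_{n-1}\ge1$.

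For $n=4$, inequality (2) now gives
$$3v_1\ge v_2-1,\qquad3v_2\ge v_1+3,$$
whence $D\ge C_2+C_3$. For $n=5$ it gives
$$9v_1\ge v_2+v_3-7,\qquad v_2\ge v_1+v_3+1,\qquad9v_3\ge v_1+v_2+9,$$
whence $D\ge3C_2+2C_3+C_4$. We conclude by (1). ∎

**Corollary 4.2.** *At a supersingular point of $X'$,*
$$\gamma_\pm\in\mathfrak m\,u^{\pm1}\frac{\varrho}{3}\quad(n=3,4),\qquad\gamma_\pm\in(y,x^9)\,u^{\pm1}\frac{\varrho}{3xx_1}\quad(n=5).$$

*Proof.* The form $3\gamma_\pm/u^{\pm1}$ is the trace from $Y$ of a unit multiple of $27g_i/u_1^i$, and traces preserve dualizing sheaves. On $Y$ we have $y\sim e_0e_1^2$ and $e_0\in(e_1,x^{3^{n-3}})$. Hence $e_0^2e_1\in(y,x^{3^{n-3}})$. For $n=5$ we also have $xx_1\sim e_3e_4$. ∎

## 5. Reduction to Three Cases

The conductors $27$ and $243$ are covered by [1], and no elliptic curve has conductor $81$. So assume $M>1$. Since $\tau$ fixes $f$, we have $\varphi\circ\tau=\varphi+P$ for a point $P\in E[3]$ on which Galois acts by $\chi$. A bar denotes reduction modulo $3$.

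**Proposition 5.1.** *It suffices to prove $(*)$, for depleted $g$ and not necessarily optimal $\varphi$, in the following cases.*

- **(I)** *$P=0$, and $\Gamma$ has no special points.*
- **(II)** *$P=0$, $\Gamma=\Gamma_0(M)$, $M$ is a product of distinct primes $\equiv1\pmod3$, and $\bar f=\Delta_M$.*
- **(III)** *$P\ne0$, $\Gamma=\Gamma_0(M)$, $M$ is a product of distinct primes $\equiv2\pmod3$, $\bar f^\chi=\Delta_M$, the curve $E$ has type II, and $n\in\{3,5\}$.*

*Proof.* The map $\varphi^\chi=\varphi\sigma-\varphi\sigma^{-1}$ descends to a $\tau$-invariant parametrization of the twist $E^\chi$. The minimal discriminants of $E$ and $E^\chi$ have valuations differing by $\pm6$. If that of $E^\chi$ is smaller, then $\omega_{E^\chi}\sim\sqrt{-3}\,\omega$, and so $\lambda^\chi(g)\sim\lambda(g^\chi)$. In that case we replace $\varphi$ by $\varphi^\chi$.

*Suppose that $P\ne0$.* Then $v(\Delta_{E^\chi})=v(\Delta_E)+6\ge9$, and $E^\chi$ has a rational point of order $3$. It has a minimal equation $y^2+axy+by=x^3$ with $v(a)\ge1$ and $v(b)\le2$. The discriminant is $b^3(a^3-27b)$, and $c_4=a(a^3-24b)$. Since $j$ is integral, we must have $v(b)=2$. So $E^\chi$ has type $\mathrm{IV}^*$, with $v(\Delta_{E^\chi})\in\{9,11\}$. Ogg's formula shows that $n\in\{3,5\}$ and that $E$ has type II.

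Let $l\mid M$. The map to level $N/l$ commutes with $\tau$, and the sum of $\varphi$ over its fibers is constant. Its degree therefore kills $P$, so $l\,\|\,M$ and $l\equiv2\pmod3$. The relation $w_l\tau=\tau^lw_l$ then gives $a_l=1$. For $l\nmid N$, the relation $T_l\tau=\tau^lT_l$ gives $a_l\equiv l(l+1)\equiv l+1\pmod 3$. Comparing Euler factors, $\bar f^\chi=\Delta_M$. This is case (III).

*Suppose that $P=0$.* If a prime $\equiv2\pmod3$ divides $M$, we are in case (I), so assume that none does. In two further situations we can pass to a cover in case (I).

- If $l^2\mid M$, we may deplete $g$ at $l$. Then $g$ is the trace from $\Gamma_0(M)\cap\Gamma_1(l)$ of its part with exponents $\equiv1$ or $\nu\pmod l$, where $\nu$ is a nonresidue.
- If $l\equiv2\pmod3$ and $3\nmid a_l$, replace $g$ by $g(lz)$ on $\Gamma_0(Ml)$. Its trace is $T_lg/l$.

Otherwise $M$ is square-free, and the semisimplification of $E[3]$ is invariant under twisting by $\chi$. If it were irreducible, it would be induced from a character of $\mathbb Q(\sqrt{-3})$ of order prime to $3$. By semistability this character would be unramified outside $3$ (compare the proof of Proposition 5.5 in [6]). It would then be trivial, a contradiction. So the semisimplification is $1\oplus\chi$, and $a_l=1$ for $l\mid M$. This is case (II). ∎

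## 6. The Exponents 4 and 5

In this section $v$ is a divisorial valuation on the rigid cover of $Z$. Unless stated otherwise, it is centered at a supersingular point of $X'$, and $\mu=v(\mathfrak m)$. By (6), $v(u-1)\ge2\mu/3$.

### 6.1. Weights on the quotient

**Lemma 6.1.** *We have $\operatorname{wt}_v(\varrho/3)\ge2\mu/3$, with equality above the $\mathfrak m$-adic valuation. If $v(u^3-1)=2\mu$, in particular if $v(x)\neq v(y)$, then*
$$\operatorname{wt}_v(\varrho/3)\ge v(a)-\mu/3\qquad\text{for all }a\in\mathfrak m\setminus\mathfrak m^2.$$
*For $a=x$ and $v(x)>v(y)$, equality implies that $v|_{X'}$ is monomial in $x,y$.*

*Proof.* Suppose that $v(u^3-1)=2\mu$ and, by symmetry, that $v(y)=\mu$. Let $R_1$ be the local ring of the blow-up of $\mathfrak m$ at the center of $v$. In $R_1$ we have $u^3-1=\epsilon y^2$ with $\epsilon$ a unit. The element $\varpi=y/(u-1)$ satisfies
$$\epsilon\varpi^3-(3/y)\varpi^2-3\varpi-y=0,$$
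which is Eisenstein in $y$. So $R_1[\varpi]$ is regular, $y\sim\varpi^3$, and the different is $3/\varpi^2$. Since $\varrho\sim y\varrho_{R_1}$, the form $\varrho/3$ is $\varpi$ times a generator of the dualizing module. Apply (W1), with the parameters $\varpi$ and $a/y$ when $v(a)>\mu$.

In the remaining case $v(x)=v(y)$. Extend $v$ to $X$, where $e_0,e_1,e_{n-1},e_n$ all have valuation $\mu/3$. By (7) and (W1), the weight of $\varrho$ on $X$ is at least $2-2\mu/3$. Applying (W2) to $\tau$ and $h=u_1-1$ bounds the logarithmic different of $X/Z$ by $1-4\mu/3$. Hence $\operatorname{wt}_v(\varrho/3)\ge2\mu/3$ on $Z$. ∎

**Proposition 6.2.** *Statement $(*)$ holds when $n=4$.*

*Proof.* Here $P=0$, so $\varphi$ factors through $Z$, and $\gamma$ has trace $9\lambda(g)\omega$. By Proposition 4.1 and (7), $9g$ has at most simple poles along the components of $X$. So $\gamma$ has nonnegative weights away from the supersingular points.

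At a supersingular point, Corollary 4.2, Lemma 6.1 and (4) bound the weight on the coarse curve below by
$$\mu+\tfrac23\mu-2\mu=-\tfrac13\mu\ge-\tfrac1{12}.$$
Apply Lemma 3.1. ∎

### 6.2. The exponent 5 without special points

Let $n=5$ and $P=0$. On each component of $X'$, exactly one of $\Delta(E_1),\Delta(E_4)$ is a cube. The logarithmic derivative of the other has no zero away from the supersingular points. Hence, away from those points and including the cusps, the model of $Z$ is regular, has smooth reduced fiber, and has dualizing generator $\varrho/3$. The forms below have at most simple poles there, so their weights there are nonnegative.

At a supersingular point put $b=\min(v(x),v(x_1))$. Then $b\le3\mu$ and $3\mu+3b\le1$, so $b\le\frac14$. Lemma 6.1 gives
$$\operatorname{wt}_v\Bigl(\frac{H\varrho}{3xx_1}\Bigr)\ge v(H)-b-\frac\mu3.\tag{8}$$
Write $\gamma_\pm=H_\pm u^{\pm1}\varrho/(3xx_1)$, with $H_\pm\in(y,x^9)$.

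**Lemma 6.3.** *There is a holomorphic differential $\gamma_0$ on $X'$, locally of the form $H_0\varrho/(3xx_1)$ with $H_0\in\mathfrak m$, such that:*

- *$H_0+H_++H_-\in(x,y^2)$ at non-special points;*
- *$H_0\in(x,y^2)$ at special points.*

*Proof.* On the rigid cover let $\Omega$ be the dualizing sheaf, and let $B=C_2+C_3$. The map $H^0(\Omega(B))\to H^0(\omega_B)$ is onto because $H^1(\Omega)\cong W$ is torsion-free.

At each supersingular point, $\omega_B/(\omega_{C_2}\oplus\omega_{C_3})\cong\overline{\mathbb F}_3[y]/(y^3)$. A family of such classes lifts to $H^0(\omega_B)$ if and only if one sum of residues vanishes, and this can be arranged by changing a coefficient of $y^2$. So we may take all constant terms to be zero and prescribe the coefficients of $y$ freely. Now take the trace from the rigid cover, noting that stabilizers at non-special points have order prime to $3$. ∎

The form $\gamma_0$ is old, so we may replace $\gamma$ by $\tilde\gamma=\gamma+\gamma_0$. At a non-special point its numerator lies in $(x,y^2)+(u-1)\mathfrak m$. The multiple of $x$ contributes weight at least $-\mu/3\ge-\frac1{18}$, by Lemma 6.1. The rest has valuation at least $5\mu/3$, so by (8) it contributes at least
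$$\tfrac43\mu-b\ge-\tfrac59b\ge-\tfrac5{36}>-\tfrac16.$$
This proves $(*)$ in case (I).

### 6.3. Special points

At a special point, use (3) to scale $x$ and $y$ so that $s-1$ acts on initial forms by $\vartheta=x^2\partial_x+y^2\partial_y$. For a local generator $e$ of an invariant line bundle, let $[e]$ be the linear part of $se/e-1$. Then
$$[x]=[x_1]=x,\qquad[y]=[y_1]=y,\qquad[\varrho]=2y-x.$$
The last formula follows from $dt_4\sim y^3y_1^3x_1\varrho$. Put $\kappa=su/u-1$. By (6),
$$[u]=-(\alpha^{1/3}x+\beta^{1/3}y).$$
If $He$ is invariant, the initial form $H^{\mathrm{in}}$ satisfies $\vartheta H^{\mathrm{in}}+[e]H^{\mathrm{in}}=0$ in the degrees considered below.

For $H_0$ this reads $\vartheta H^{\mathrm{in}}=yH^{\mathrm{in}}$. Its only solutions of degree at most $2$ are multiples of $y$, so $H_0\in\mathfrak m^3$.

For $H_\pm$, an initial form $yL$ of degree at most $2$ satisfies $\vartheta L=\mp[u]L$. Both coefficients of $[u]$ are nonzero, so $L$ is not constant, and it can be linear only if $\mp[u]=x+y$. Thus $H_\pm\in\mathfrak m^2$, and $H_\pm\in\mathfrak m^3$ unless $\alpha=\beta$.

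By (W2) with $h=u-1$, and by (4),
$$\delta\le\min\bigl(2v(\kappa)-\tfrac43\mu,\ 2\mu\bigr).$$

Suppose first that $v(\kappa)=\mu+d$ with $d>0$. Then $\mu=b=\frac16$.

- If $H_\pm\in\mathfrak m^3$, the coarse weight of $\tilde\gamma$ is at least $3\mu-\frac43\mu-2\mu=-\frac1{18}$.
- Otherwise $\alpha=\beta$, so $v(u^3-1)=2\mu$. Lemma 6.1 with $a=\kappa$ gives the bound $\max(-d,\ d-\frac43\mu)\ge-\frac19$.

If $v(\kappa)=\mu$, then (8) gives the bound $\mu-b\ge-\frac16$. Equality requires $v$ to lie above the monomial valuation $v_*$ with $v_*(x)=\frac14$ and $v_*(y)=\frac1{12}$.

To finish case (II), it therefore remains to show that for $E$ of type II, no valuation above $v_*$ at a special point maps to $\xi$.

### 6.4. The remaining valuation

Let $E$ have type II, and write the two components of $\varphi^*\omega$ as $f_\pm=h_\pm u^{\pm1}\varrho/3$. Choose a minimal equation
$$\mathsf y^2=\mathsf x^3+\mathsf a\mathsf x^2+\mathsf b\mathsf x+\mathsf c$$
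with coefficients divisible by $3$. The locus $\mathbb D=\{v(\mathsf x)<\frac13\}$ is a subgroup. It is the open disc $v(\mathsf x/\mathsf y)>-\frac16$, and its boundary point is $\xi$.

**Lemma 6.4.** *Let $v$ be a valuation on $X$ whose restriction to $X'$ is monomial in $x,y$, with $v(x)\ge3v(y)$. If $v(h_\pm)>10\mu-\frac16$, then $\varphi(v)\ne\xi$.*

*Proof.* Work over $\mathbb C_3$. The residue field of $v|_{X'}$ is separable over that of the coordinate $t_4$, because the initial form of $xx_1^2y_1^2y\sim3$ is separable in $x$. So $\partial=t_4\,d/dt_4$ has norm at most $1$.

By (6), $\partial\log u$ has valuation $2\mu-1<0$. Also $v(d\log t_4/\varrho)=8\mu$. A geometric series therefore solves $dG_\pm=f_\pm$ in the completed field, with $v(G_\pm)\ge v(h_\pm)-10\mu$.

If $\varphi(v)=\xi$, then $\log_E\circ\varphi$ differs from $G_++G_-$ by a constant. But $\log_E$ has derivative $1$ at the origin, so $\log_E$ minus any constant has valuation at most $-\frac16$ at $\xi$. This is a contradiction. ∎

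On the component $x=0$ we have $\varrho\sim dt_4/y^9$, $A\sim y\,dt_4$ and $t_4\sim t_5^3$. In cases (II) and (III), the $q$-expansions of $f_\pm$ at $0$ and at $\infty$ reduce to forms of weight $12$. It follows that $h_\pm|_{x=0}$ has order at least $10-2=8$. In case (II), (5) improves this to $9$. The same statements hold on $y=0$.

*Case (II).* All weights of $\varphi^*\omega$ on $Z$ are at least $\frac56$. Applying this along the four components gives $h_\pm=x_1y_1h'_\pm$ with $h'_\pm\in R$. The orders just computed show that $h'_\pm\in(xy,x^5,y^5)$.

At a special point, an $xy$-term in $h'_\pm$ requires $x+y\pm[u]=0$, so it occurs for at most one sign. If it occurred, Lemma 6.1 would give $\varphi^*\omega$ the weight $\frac46+\frac19<\frac56$ above the $\mathfrak m$-adic valuation. Hence it does not occur, and $v_*(h_\pm)\ge9\mu$. Lemma 6.4 applies and proves $(*)$.

*Case (III).* We show that this case does not arise for $n=5$. The form $\varphi^*\omega$ is a regular section of the dualizing sheaf of $X$, so $3h_\pm\in R$. Together with the order on $x=0$, this gives $x_1^2y_1^2y\,h_\pm\in(x,y^{17})$.

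On $X$ the components $C_5$ and $C_4$ have contact of order $27$. They are therefore joined by a path of valuations lying above monomial valuations with $v(x)\ge27\mu$. Along this path $\mu\le\frac1{36}$ and $v(h_\pm)\ge8\mu$. By Lemma 6.4, the image of the path avoids $\xi$.

The Néron mapping property gives $\varphi(C_5)\in\mathbb D$, so $\varphi(C_4)\in\mathbb D$ as well. Since $\tau$ carries $C_5$ to a geometric component above $C_4$, we get $P\in\mathbb D$.

However, $\mathsf x(P)$ is a rational root of the $3$-division polynomial, which is $3$ times a monic integral polynomial. Also $\mathsf y(P)^2$ has odd valuation. Thus $3\mid\mathsf x(P)$, so $P\notin\mathbb D$. This contradiction completes the proof of $(*)$ for $n=5$.

## 7. The Exponent 3 and Multiplicity One

Now $n=3$. The curve $X'$ has level $\Gamma\cap\Gamma_0(3)$, and we may assume $xy=3$ and $\varrho=dx/x$. We must show that $3\lambda(g)\in\mathbb Z_3$.

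### 7.1. Leading terms

Let $H\in\mathfrak m$. A local form $Hu^a\varrho/3$ has two *leading terms*, given by the coefficients of $x$ and $y$ in $H$. Each is a cotangent vector at a supersingular point of the curve of level $\Gamma$.

**Lemma 7.1.** *Each of the two leading terms of $\gamma_\pm$ is given, at all supersingular points simultaneously, by the values of a form in $K$.*

*Proof.* By Proposition 4.1, $27g_i$ is a regular section of $\omega_3^2$ on $X$. Its restriction to $C_3$ is a form $h_i\in K$. On $C_1$ we have $E_3=E_0^{(3)}$, so its restriction there is a form $k_i$ of weight $6$. The $q$-expansion of $k_i$ is the reduction of $9\sigma'^{\pm1}g_i$, and is supported on exponents $\equiv i\pmod 3$.

It follows that the expansion of $\gamma_\pm$ at $\infty$ reduces to $-k_i$. At the opposite cusp it reduces to the part of $h_i$ supported on one nonzero class modulo $3$. It suffices to show that both series have the form $\theta^2k$ with $k\in K$. Indeed, as a form of weight $6$, $\theta^2k=A^2k-VUk$, and this agrees with $-VUk$ at supersingular points.

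Since $C_1$ meets $C_3$, there is a diamond operator $\langle d\rangle$ such that $k=V\langle d\rangle h_i-k_i$ vanishes at supersingular points. So $k$ has filtration at most $4$. As $\theta k=-ik_i$ has filtration at most $6$, we conclude that $k\in K$. Moreover $\theta^2k=-k_i$, which settles the first series.

The space $K'=\{h\in K:\theta^2h\in\theta K\}$ contains $k$. It is stable under diamond operators and under the $T_m$ with $3\nmid m$. Since $\theta$ is injective on $K$, the coefficient $a_3$ is a linear combination of the $a_m$ with $3\nmid m$ on $K$. So $U$ is the same combination of the $T_m$. Hence $h_i=\langle d\rangle^{-1}Uk$ lies in $K'$.

Choose $h'\in K$ with $\theta h'=\theta^2h_i$. The two parts of $h_i$ in question are then $\theta^2(h_i\pm h')/2$. ∎

### 7.2. Case (III)

On the lattice of depleted forms, the map $g\mapsto k_1+k_2$ is the reduction of $-9(\sigma'+\sigma'^{-1})$. It commutes with twisting and with the $T_m$ for $3\nmid m$.

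If $g$ is in its kernel, then each $h_i$ vanishes at supersingular points, so $h_i=0$. Proposition 4.1 and (7) then show that $3g$ is a regular multiple of $e_0\varrho_X/(e_2e_3)$. At a supersingular point of $X$, let $\mu$ be the valuation of the maximal ideal and $b=\min(v(e_2),v(e_3))$. As before, $b\le3\mu$ and $b\le\frac14$. By (W1), the weights of $3g$ there are at least $2\mu-b\ge-\frac1{12}$, and elsewhere they are nonnegative. There are no special points, so $3\lambda(g)\in\mathbb Z_3$.

Thus $9\lambda$ is integral, and modulo $3$ it factors through the image of this map. If it were nonzero, the image would contain an eigenform with the eigenvalues of $\bar f$. By the $q$-expansion principle the image would contain $\bar f$, and hence $\bar f^\chi=\Delta_M$. But the image consists of forms of weight $6$, whereas $\Delta_M$ has filtration $12$ by (5). This proves $(*)$ in case (III).

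### 7.3. Case (I)

Now $P=0$. We use the stable reduction of $Z$ over $\mathbb C_3$. The components found below are analogous to those of Coleman and McMurdy for $X_0(p^3)$ [5].

On a supersingular annulus of the rigid cover of $X'$, (6) shows that $u^3$ has four critical points $x_c$, all of valuation $\frac12$ and in distinct residue directions. Substituting $x=x_c(1+3^{1/4}T)$ gives a component $w^3-w=cT^2$ of $Z$. It has genus one, and $dT$ is holomorphic on it.

If level $\Gamma$, made rigid, has genus $g_0$ and $S$ supersingular points, the Hurwitz formula gives
$$g(Z)=2g_0+(S-1)+4S.$$
So these components and the two ordinary ones are all the components of positive genus.

For $H\in\mathfrak m$, the form $3^{1/4}Hu^a\varrho/3$ reduces on each genus one component to a multiple of $dT$. That multiple depends only on the leading terms, and not on $a$. On the ordinary components the reduction is zero.

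Let $\Lambda$ be the sum of the traces of these reductions to the good reduction of $E$. It is defined on arbitrary families of local forms. For a global form $\gamma'$, it equals the reduction of $3^{1/4}\varphi_*\gamma'$. The form $\omega$ has valuation $-v(\Delta_E)/12\le-\frac14$ on the good model. Hence it suffices to prove
$$\Lambda(\gamma)=0.\tag{9}$$

Without special points, $\Lambda=c_0+c_1$, where $c_0$ and $c_1$ are linear forms in the two families of leading terms. Every $h\in K$ then lifts to characteristic zero. One third of the pullback of a lift through $E_1$ or $E_2$ has leading terms $(h,0)$ or $(0,h)$. These forms are old, so $c_0$ and $c_1$ vanish on the values of $K$. Lemma 7.1 gives (9).

### 7.4. Case (II)

We first describe the contribution of a special point $\mathsf s$. At level one, $t=(\eta(z)/\eta(3z))^{12}$ is a coordinate on $X_0(3)$, with elliptic point $t=-27$. The cubic cover $Z$ ramifies at both cusps, so it is $w^3=t$ or $w^3=t(t+27)$. The coarse annulus at $\mathsf s$ has coordinate $t_{\mathsf s}=t$ or $t_{\mathsf s}=\sqrt t$.

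For the first equation, no component of positive genus lies over $\mathsf s$. For the second, there are one or two copies of the good reduction of $\mathsf Y^2+\mathsf Y=\mathsf X^3$, where $t=27\mathsf Y$. They lie over the residue class $\mathsf Y\equiv1$, away from the elliptic point. On them, $3^{1/4}\,dt/(3t)$ has nonzero holomorphic reduction.

On the rigid cover, $dt/t=\psi\varrho$, where $\psi$ has order $2$ on both branches and vanishes only above the elliptic point. So $v(\psi)=1$ above these components. Every invariant form in $\mathfrak m^2u^a\varrho/3$ therefore reduces to a constant multiple of the reduction of $dt/(3t)$. The constant is the same on both copies, since $(x,y)\mapsto(-x,-y)$ exchanges them.

Forms in $K$ vanish at points with extra automorphisms, so by Lemma 7.1 this applies to $\gamma_\pm$. Put
$$d_{\mathsf s}=\Lambda\bigl(dt_{\mathsf s}/(3t_{\mathsf s})\bigr),$$
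the form being taken at $\mathsf s$ only. Let $c_0,c_1$ be the contributions of the non-special points. To prove (9), we must show that $c_0,c_1$ vanish on $K$ and that all $d_{\mathsf s}$ vanish.

**Lemma 7.2.** *The linear forms $c_0,c_1$ vanish on the values of $K$.*

*Proof.* Consider families of invariant local forms in $\mathfrak m\varrho/3$ with zero residue on every annulus. They realize all leading terms at the points without extra automorphisms. At the other points, both their leading terms and their reductions vanish. At a special point this follows from the Laurent expansion in $t_{\mathsf s}$.

Consequently, reduction of these families commutes with pullback and trace along the degeneracy maps of level prime to $3$. On holomorphic differentials of the components, a correspondence acts through the homomorphism it induces on Jacobians. So $c=c_0$ or $c_1$ is an eigenfunctional for the $T_m$ with $3\nmid m$ and for their transposes, with the eigenvalues of $\bar f$.

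As in case (I), $c$ kills the holomorphic differentials of the coarse curve $X_0(M)_{\overline{\mathbb F}_3}$. By Serre duality there is a function $\Psi$ on that curve with
$$c(h)=\sum\operatorname{Res}(\Psi h).$$
Here the sum is over supersingular points without extra automorphisms, and $\Psi$ has at most simple poles there and no other poles.

The function $T_m\Psi-a_m\Psi$ has no pole at those points. It has none at the other supersingular points either, since an invariant function cannot have a simple pole at a fixed point. Hence $d\Psi$ is a depleted eigenform. By multiplicity one for differentials, that is, the $q$-expansion principle, $\theta\Psi$ is a multiple of $\Delta_M$.

Since $M>1$, the Eisenstein series $G_M=\sum_{d\mid M}\mu(d)\,d\,G_2(dz)$ is holomorphic and $3$-integral, and $\theta G_M\equiv\Delta_M$. A function with zero differential and at most simple poles is constant. So we may take $\Psi$ to be a multiple of $G_M/A$.

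On the coarse curve, $G_M$ is a differential regular away from the cusps, because it comes from characteristic zero. In contrast, $A=-dj/j$ has a simple pole at each special point. So $\Psi$ vanishes at the special points. A form $h\in K$ has at most simple poles there and no other poles. The residue theorem now gives $c(h)=0$. ∎

The coarse model of $X'$ is semistable. Hence, given elements $\rho_{\mathsf s}\in W$ with sum zero, some section of its dualizing sheaf has residues $\rho_{\mathsf s}$ on the special annuli and zero on the others. One third of this section is old, and its leading terms are values of forms in $K$. Lemma 7.2 gives $\sum\rho_{\mathsf s}d_{\mathsf s}=0$. So $d_{\mathsf s}$ is independent of $\mathsf s$.

For $l\mid M$, the involution $w_l$ permutes the special annuli and preserves their orientations. It multiplies $\Lambda$ by $-a_l=-1$. Thus $d_{\mathsf s}=0$. This proves (9), and completes the proof of $(*)$ for $n=3$.

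## 8. Proof of the Main Theorems

*Proof of Theorem A.* We have $n\le5$. The case $n\le1$ is proved in [1], and $n=2$ is Proposition 3.2. For $n=3,4,5$, statement $(*)$ follows from Proposition 5.1 and Sections 6 and 7 when $M>1$. The conductors $27$ and $243$ are covered by [1]. ∎

*Proof of Theorem B.* For $p\ge5$ the conductor exponent is at most $2$. Apply [1] and Proposition 3.2. ∎

*Proof of Theorem C.* Twisting by $\chi$ exchanges the types $\mathrm{II},\mathrm{IV}$ with $\mathrm{IV}^*,\mathrm{II}^*$. Let $E$ have type II or IV, and let $E'$ be the optimal curve attached to $f^\chi$. Twisting is an isometry of the lattice of depleted forms, so $r_E=r_{E'}$.

The map $\varphi^\chi$ has degree $3m_E$ and factors through an isogeny $E'\to E^\chi$. By [4, Theorem 1.1], every optimal parametrization has Manin constant $\pm1$. Since $\omega_{E^\chi}\sim\omega/\sqrt{-3}$, this isogeny preserves Néron differentials up to a $3$-adic unit. As $E[3]$ is irreducible, its degree is prime to $3$. Therefore
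$$\operatorname{ord}_3(r_E/m_E)=\operatorname{ord}_3(r_{E'}/m_{E'})+1.$$
Both valuations lie in $\{0,1\}$, by Theorem A and the divisibility $m\mid r$ of [1] (see also [2]). ∎
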